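# The maximum size of almost-Fisher families

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of subsets of $[n]$ is $k$-almost $\lambda$-Fisher if each of its sets meets all but at most $k$ of the others in exactly $\lambda$ elements. Vu asked in 1999 how large such a family can be. Das, Sudakov and Vieira conjectured that the answer is $(1/4+o(1))kn$. We prove this conjecture and determine the second-order term: as $n\to\infty$ and then $k\to\infty$, the maximum is $\left(\frac{k+7}{4}+o(1)\right)n$. We also show that the maximum is $(1+o(1))kn/s^2$ when $n^{s-2}\ll k\ll n^{s-1}$, for each integer $s\ge2$. The main tool is a structure theorem for sparse symmetric matrices of low rank.

## 1. Introduction

Let $f(n,k,\lambda)$ be the maximum size of a $k$-almost $\lambda$-Fisher family of subsets of $[n]$, and put $f(n,k)=\max_\lambda f(n,k,\lambda)$. The case $k=0$ is Fisher's inequality.

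**Previous results.** Vu [8] introduced the problem. He observed that $f(n,k)\le (k+1)n+1$, proved $f(n,1)\le 2n-2$ for $n\ge3$, and constructed families of size about $kn/4$. Das, Sudakov and Vieira [2] proved that, for large $n$,
$$f(n,k)\le(2n-2)\left\lceil \tfrac{k+1}{3}\right\rceil ,$$
and that $2n-2$ can be replaced by $(3/2+o(1))n$ when $\lambda=o(n)$. For $\lambda=0$ they obtained the sharp bound $\frac nk\lfloor k^2/4\rfloor+n+1$. To my knowledge these are the best previous bounds. They place the coefficient of $kn$ between $1/4$ and $2/3$. The main open problem of [2] is the conjecture
$$\lim_{k\to\infty}\lim_{n\to\infty}\frac{f(n,k)}{kn}=\frac14 .$$

**New results.** We prove the conjecture in a sharper form.

**Theorem 1.**

(i) *For every $\gamma>0$ there is $k_0$ such that, for all $k\ge k_0$ and all $n$,*
$$f(n,k)\le\left(\frac{k+7}{4}+\gamma\right)(n+1).$$

(ii) *We have $\liminf_{n\to\infty} f(n,k)/n\ge \frac{k+7}{4}-O(1/k)$. The error term can be omitted if $k\equiv1\pmod 8$.*

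Thus the upper and lower limits of $f(n,k)/n$ are both $(k+7)/4+o(1)$ as $k\to\infty$. In particular, $\lambda=0$ gives the correct leading term but is not extremal.

The coefficient $1/4$ is the first of a sequence.

**Theorem 2.** *Fix an integer $s\ge2$. If $k/n^{s-2}\to\infty$, then $f(n,k)\le(1+o(1))kn/s^2$. If also $k=o(n^{s-1})$, then $f(n,k)=(1+o(1))kn/s^2$.*

This follows from a statement about matrices that needs no positivity or integrality assumption.

**Theorem 3.** *For every integer $s\ge1$ and every $0<\varepsilon<1$ there is $D$ with the following property. Let $r\ge1$, and let $M$ be a real symmetric $m\times m$ matrix of rank at most $r$, with at most $(s^2-\varepsilon)m/r$ nonzero entries in each row. Then $M$ has a principal submatrix of order at least $m/(Dr^{s-1})$ and rank at most $D$.*

We also obtain a supersaturation version of Fisher's inequality.

**Corollary 4.** *There is an absolute constant $C$ such that, for every $\lambda$, any $m$ distinct subsets of $[n]$ include at least $2m^2/(n+1)-Cm$ pairs whose intersection does not have size $\lambda$.*

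For $m\le\binom n2$ this is sharp up to the value of $C$: take $\lambda=0$ and the edges of a nearly regular graph.

**Method.** We show that a sparse low-rank symmetric matrix is, after a few deletions, a Gram matrix of vectors with bounded supports. We cut these vectors into pieces, which barely increases the rank or the number of nonzero entries. For a set family, almost every vector contributes at least two pieces, and a Turán-type argument on the pieces gains the factor $2^2$. For the second-order term, we choose a best subfamily that is exactly modelled by a multigraph and apply the same argument to what remains.

The random sampling in Lemma 6 follows an idea used for locally decodable and testable codes by Katz and Trevisan [6] and by Dinur and Kaufman [3]. Sparse bases of low-rank matrices were used by Golovnev, Regev and Weinstein [4]. See [5] for related results on all-zero submatrices and on exponentially large families. Our proofs do not rely on the results of these papers.

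## 2. Preliminaries and constructions

For a matrix $N$, write $N[I,J]$ for a submatrix, $N[J]=N[J,J]$, and $\deg_N(i)$ for the number of nonzero entries in row $i$. For $A\subseteq V$, we regard $\mathbb R^A$ as a subspace of $\mathbb R^V$, and $z|_A$ is the coordinate projection of $z$ onto it.

A *form* is a real symmetric bilinear form, possibly indefinite or degenerate. A *signed form* on $\mathbb R^V$ is one of the shape $\langle z,z'\rangle=\sum_a\pm z(a)z'(a)$. The rank of a Gram matrix equals the rank of the form on the span of the vectors. We use the following standard fact.

**(F)** Restricting a form to a subspace of codimension $c$ lowers its rank by at most $2c$.

For a family $\mathcal F\subseteq2^{[n]}$, its *intersection matrix* is $M=(|F\cap F'|-\lambda)_{F,F'\in\mathcal F}$. It has rank at most $n+1$. If $\mathcal F$ is $k$-almost $\lambda$-Fisher, each row has at most $k+1$ nonzero entries. We need only two further properties. The first is a variant of an observation of Odlyzko [7].

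**Lemma 5.** *For every nonempty $J\subseteq\mathcal F$:*

**(M1)** $|J|\le 2^{\operatorname{rank}M[J]}$;

**(M2)** $\operatorname{rank}M[\mathcal F,J]\le\operatorname{rank}M[J]+1$.

*Proof.* Let $A$ be the $n\times|J|$ incidence matrix of $J$. Let $X$ be the span of its rows and the all-ones vector $\mathbf 1$. Since $A$ and $A^TA$ have the same row space, $\dim X\le\operatorname{rank}M[J]+1$. Every row of $M[\mathcal F,J]$ lies in $X$, which gives (M2). Moreover, $X$ is spanned by $\mathbf 1$ and at most $\operatorname{rank}M[J]$ rows of $A$. A member of $J$ is determined by its entries in those rows, which gives (M1). ∎

**Proof of Theorem 1(ii).** Kronecker products give Hadamard matrices of all orders $2^i12^j$. Since $\log12/\log2$ is irrational, there is one of order $h\le n/2$ with $h=(1/2-o(1))n$. It provides pairwise orthogonal vectors $\xi_1,\dots,\xi_{h-1}\in\{\pm1\}^h$, each with sum zero.

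Consider a bipartite multigraph with both sides indexed by subsets of $[h-1]$, with edge multiplicities $1$ or $4$, and with degrees $d_a$. Represent a simple edge $ab$ by $(\xi_a,\xi_b)$, and a fourfold edge by the four vectors $(\pm\xi_a,\pm\xi_b)$. The positive coordinates of these vectors form distinct $h$-subsets of $[2h]$. Two of the sets meet in $\lambda=h/2$ elements exactly when their vectors are orthogonal. So a set has $d_a+d_b-2$ bad partners if it comes from a simple edge $ab$, and $d_a+d_b-7$ if it comes from a fourfold edge.

It suffices to find one such multigraph in which these numbers are at most $k$ and the ratio of edges to vertices is as claimed. Disjoint copies of it, half of them with the sides exchanged, then use all but $O_k(1)$ of the $2h-2$ available vertices.

Put $p=\lfloor (k+7)/2\rfloor$, $q=\lceil (k+7)/2\rceil$, $p'=\lfloor p/4\rfloor$ and $q'=\lfloor q/4\rfloor$. Let $\Gamma$ be complete bipartite, with $q'$ left vertices, $p'$ right vertices, and all edges fourfold. If $k\equiv1\pmod8$, then $\Gamma$ is $(k+7)/2$-regular and we are done.

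Otherwise we may assume $k\ge5$. Take $p-5$ copies of $\Gamma$. For each left vertex $v$ of $\Gamma$, add $p-4p'$ new right vertices, each joined by simple edges to all copies of $v$. Similarly, add $q-4q'$ new left vertices for each right vertex of $\Gamma$. Old vertices now have degree $p$ on the left and $q$ on the right, and new vertices have degree $p-5$. Each set therefore has at most $p+q-7=k$ bad partners. The new vertices form an $O(1/k)$ fraction of all vertices, and $|p'-q'|\le1$. Hence the average degree is $(k+7)/2-O(1/k)$. ∎

## 3. Sparse symmetric matrices of low rank

In this section $t,R>0$ are arbitrary reals, and no constant depends on them. The parameters $K,L$ are positive integers, and $0<\varepsilon<1$.

Call a family $(z_i)_{i\in I}$ in $\mathbb R^V$ *$L$-sparse* if $|V|\le LR$, every support has size at most $L$, and every coordinate lies in at most $Lt$ supports. The *codegree* of two distinct coordinates is the number of supports containing both. Codegrees always refer to the original family.

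**Lemma 6 (cutting into pieces).** *For all $L,\varepsilon$ there is $D$ with the following property. For every $L$-sparse family $(z_i)_{i\in I}$ there are*

- *sets $I'\subseteq I$ and $P\subseteq V$ with $|I\setminus I'|\le\varepsilon tR$ and $|P|\le\varepsilon R$;*
- *a family $\mathcal A$ of at most $DR$ nonempty subsets of $V$, each of size at most $L$;*
- *for each $i\in I'$, a partition of $\operatorname{supp}z_i$ into members of $\mathcal A$, called the cells of $i$;*

*such that the following hold.*

(i) *For each $A\in\mathcal A$ there is $I_A\subseteq I'$ with $|I_A|\le L$ such that, whenever $A$ is a cell of $i\in I'$,*
$$z_i|_A\in\operatorname{span}\{z_j:j\in I_A\}+\mathbb R^P .$$

(ii) *Two coordinates in different cells of some $i\in I'$ have codegree at most $\varepsilon t$.*

*Proof.* Fix $\varepsilon=\delta_0>\delta_1>\dots>\delta_h>0$, where $h=\lceil 2L^3/\varepsilon\rceil$. Each term is small in terms of $L$, $\varepsilon$ and the previous term, as specified below. The codegrees sum to at most $L^3tR$. So for some consecutive terms $\delta>\delta'$, at most $\varepsilon tR/2$ supports contain a pair with codegree in $(\delta't,\delta t]$. Delete those indices.

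Join two coordinates if their codegree exceeds $\delta t$. This graph has maximum degree at most $L^2/\delta$. Let $\mathcal A$ consist of its connected vertex sets of size at most $L$. Then $|\mathcal A|\le D_\delta R$, where $D_\delta$ depends only on $L$ and $\delta$. The cells of $i$ are the components of the graph induced on $\operatorname{supp}z_i$. Coordinates in different cells of a remaining index have codegree at most $\delta't$, which proves (ii).

Let $U_A$ be the span of the pieces $z_i|_A$, over the remaining indices $i$ that have cell $A$. Put $\tau=\varepsilon t/(2LD_\delta)$. As long as a proper subspace of some $U_A$ contains the pieces of all but at most $\tau$ of these indices, delete the exceptional indices and update the spaces. Each step lowers $\sum_A\dim U_A$, so at most $\varepsilon tR/2$ indices are deleted. Let $I'$ be what remains.

Put $p=\varepsilon/(2L)$, and choose an integer $g$ with $(1-p^{L^2})^g\le\varepsilon/(2LD_\delta)$. Our requirement on $\delta'$ is
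$$gL^2\delta'\le\varepsilon/(2LD_\delta).$$

Fix $A$ with $U_A\neq0$. If $i\in I'$ has cell $A$, call $\operatorname{supp}z_i\setminus A$ its *petal*. Each coordinate lies in at most $\delta't$ petals, so the union of any $gL$ petals meets the petals of at most $\tau$ indices. On the other hand, more than $\tau$ indices have their piece outside any given proper subspace of $U_A$. We can therefore greedily choose $g$ bases of $U_A$, consisting of pieces, with all the associated petals pairwise disjoint.

Put each coordinate into a random set $P_0$ independently with probability $p$. Call a chosen basis *exposed* if all its petals lie in $P_0$. The $g$ bases of $U_A$ are exposed independently, each with probability at least $p^{L^2}$.

If some basis of $U_A$ is exposed, let $I_A$ be its set of indices. Otherwise say that $A$ *fails*. Put $I_A=\emptyset$ if $A$ fails or $U_A=0$. Let $P$ be the union of $P_0$ and all failed sets. Then (i) holds, and
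$$\mathbb E|P|\le pLR+LD_\delta R\,(1-p^{L^2})^g\le\varepsilon R .$$
Fix an outcome with $|P|\le\varepsilon R$, and take $D=\max_jD_{\delta_j}$. ∎

**Lemma 7 (sparse factorization).** *For all $K,\varepsilon$ there is $L$ with the following property. Let $N$ be a real symmetric matrix of rank at most $KR$, with at most $Kt$ nonzero entries in each row. After deleting at most $\varepsilon tR$ indices, $N$ is the Gram matrix of an $L$-sparse family under a signed form.*

*Proof.* Let $V$ index a basis of the rows. Let $N_i$ be the $i$th column and $v_i$ its restriction to $V$. There is a linear map $\Lambda$ with $\Lambda v_i=N_i$ for all $i$. The supports of the $v_i$ have total size at most $K^2tR$. So after deleting at most $\varepsilon tR/4$ indices, the $v_i$ form an $L_1$-sparse family, where $L_1=\lceil4K^2/\varepsilon\rceil$.

Apply Lemma 6 with $\varepsilon_1=\varepsilon/(4K(1+L_1^2))$, and put $V^*=\{(A,j):A\in\mathcal A,\ j\in I_A\}$. For each $i\in I'$, sum (i) over the cells of $i$ and apply $\Lambda$. This gives $x_i\in\mathbb R^{V^*}$, supported on pairs $(A,j)$ with $A$ a cell of $i$, such that
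$$E_i:=N_i-\sum_{(A,j)}x_i(A,j)\,N_j\ \in\ \Lambda(\mathbb R^P).$$
Each $E_i$ has at most $(1+L_1^2)Kt$ nonzero entries, and the $E_i$ span a space of dimension at most $\varepsilon_1R$. The union of all their supports equals the union of the supports of a basis chosen among them. It therefore has size at most $\varepsilon tR/4$. Delete these indices too.

Define $y_i(A,j)=N_{ij}$. For all remaining $i,i'$ we have $N_{i'i}=y_{i'}\cdot x_i$. By symmetry,
$$N_{ii'}=\tfrac12(x_i\cdot y_{i'}+y_i\cdot x_{i'})=\langle z_i,z_{i'}\rangle,\qquad z_i=\tfrac12(x_i+y_i,\ x_i-y_i),$$
where the form is positive on the first copy of $V^*$ and negative on the second. There are $O_{K,\varepsilon}(R)$ coordinates, each lying in at most $2Kt$ supports. Hence, for $L$ large in terms of $K$ and $\varepsilon$, at most $\varepsilon tR/4$ supports have size greater than $L$. Deleting those indices finishes the proof. ∎

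The next statement is our main tool. Parts (a) and (b) give the leading term, and part (c) is a stability statement.

**Proposition 8.** *For all $K,\varepsilon$ there are $D=D(K,\varepsilon)\ge1$ and $C=C(K)$ with the following property. Let $N$ be a real symmetric matrix indexed by $I$, with*
$$|I|\le KtR,\qquad \operatorname{rank}N\le KR,\qquad \deg_N(i)\le Kt\quad(i\in I).$$
*Then there are $I'\subseteq I$ with $|I\setminus I'|\le\varepsilon tR$, and subsets $T_i$ $(i\in I')$ of a set of at most $DR$ labels, such that the following hold.*

(a) *For every $J\subseteq I'$, we have $\operatorname{rank}N[J]\le D\,\big|\bigcup_{i\in J}T_i\big|$.*

(b) *Let $Z=\{i\in I':T_i=\emptyset\}$ and $\rho=\operatorname{rank}N[I']-\operatorname{rank}N[I',Z]$. Then*
$$t^2\rho\ \ge\sum_{i\in I'\setminus Z}\big(2t|T_i|-\deg_N(i)\big)-\varepsilon t^2R .$$

(c) *The number*
$$\Delta=\sum_{i\in I}\deg_N(i)+t^2\operatorname{rank}N-2t\sum_{i\in I'}|T_i|+\varepsilon t^2R$$
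*is nonnegative. After deleting at most $C\Delta/t$ indices, $N[I']$ is the Gram matrix of vectors $y_i$ with $|\operatorname{supp}y_i|\le|T_i|$, under a signed form on at most $\operatorname{rank}N+\varepsilon R$ coordinates.*

*Proof.* Apply Lemma 7 with $\varepsilon/2$ to obtain an $L$-sparse family $(z_i)$. Apply Lemma 6 to it with $\varepsilon_1=\varepsilon/(4KL^4)$, obtaining $I'$, $P$ and $\mathcal A$. A *piece* is now a pair $(i,A)$, where $A$ is a cell of $i\in I'$. Let $B$ be the Gram matrix of the corresponding vectors $z_i|_A$. By Lemma 6(i) and (F),
$$\operatorname{rank}B\le\operatorname{rank}N[I']+2|P|\le\operatorname{rank}N[I']+\varepsilon R/2. \tag{1}$$

The entry $N_{ij}$ is the sum of the at most $L^2$ entries of $B$ between pieces of $i$ and pieces of $j$. Suppose two of these entries are nonzero. Then $\operatorname{supp}z_i\cap\operatorname{supp}z_j$ contains two coordinates lying in different cells of $i$ or in different cells of $j$. By Lemma 6(ii), for fixed $i$ this happens for at most $L^2\varepsilon_1t$ indices $j$. For all other $j$ there is no cancellation. Hence
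$$\sum_{A}\deg_B(i,A)\le\deg_N(i)+\varepsilon t/(4K). \tag{2}$$

Now run a greedy procedure, starting from $B$. While the current principal submatrix is nonzero, choose a nonzero row $g_j$ of it with smallest support $S_j$, and delete the rows and columns in $S_j$. This partitions the pieces into classes $S_1,\dots,S_p,S_\infty$, with $B[S_\infty]=0$.

By symmetry, every row in $S_j$ was nonzero at step $j$. It therefore has at least $|S_j|$ nonzero entries in $S_j$ and later classes. The row $g_j$ is nonzero on $S_j$ and zero on all later classes. So $g_1,\dots,g_p$ are independent and vanish on $S_\infty$, which gives
$$\operatorname{rank}B\ge p+\operatorname{rank}B[\,\cdot\,,S_\infty]. \tag{3}$$
Use $\mathcal A$ as the set of labels, and let $T_i$ consist of the cells $A$ of $i$ with $(i,A)\notin S_\infty$. Thus $\sum_i|T_i|=\sum_{j\le p}|S_j|$.

*Proof of (a).* Write $z_i=z_i'+z_i''$, where $z_i'=\sum_{A\in T_i}z_i|_A$. Since $B[S_\infty]=0$,
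$$N_{ij}=\langle z_i',z_j\rangle+\langle z_i'',z_j'\rangle .$$
On $J\times J$, each of the two terms has rank at most $L\,|\bigcup_{i\in J}T_i|$. So (a) holds once $D\ge2L$.

*Proof of (b).* All pieces of indices in $Z$ lie in $S_\infty$, so $\operatorname{rank}N[I',Z]\le\operatorname{rank}B[\,\cdot\,,S_\infty]$. By (1) and (3), $p\le\rho+\varepsilon R/2$. By (2),
$$\sum_{i\in I'\setminus Z}\deg_N(i)+\frac{\varepsilon t^2R}4\ \ge\ \sum_{j\le p}|S_j|^2\ \ge\ 2t\sum_i|T_i|-t^2p .$$
These two inequalities give (b).

*Proof of (c).* Here implied constants depend only on $K$. By (2), every row of $B$ has $O(t)$ nonzero entries.

Let $e$ count the nonzero entries of $B$ between different classes. Half of them have their column in an earlier class than their row. So $B$ has at least $\sum_{j\le p}|S_j|^2+e/2$ nonzero entries. Together with (1) and (2), this gives
$$\sum_{j\le p}(|S_j|-t)^2+\frac e2+t^2(\operatorname{rank}B-p)\le\Delta. \tag{4}$$
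In particular, $\Delta\ge0$, and only $O(\Delta/t^2)$ of the classes $S_1,\dots,S_p$ have size below $t/2$.

We now discard $O(\Delta/t)$ pieces in three steps. At each stage, only $O(\Delta/t^2)$ of these $p$ classes can have fewer than $t/4$ survivors.

1. In each $S_j$ choose a row $h_j$ with the fewest nonzero entries outside $S_j$, say $e_j$. Then $\sum_j|S_j|e_j\le2\Delta$ and $e_j=O(t)$, so $\sum_je_j=O(\Delta/t)$. Row $h_j$ has at least $|S_j|$ nonzero entries, so its support differs from $S_j$ in at most $2e_j$ pieces. Discard these pieces. On the surviving columns, the support of $h_j$ is now exactly the surviving part of $S_j$.

2. By (4), the rows $h_j$ and $O(\Delta/t^2)$ further rows span the row space on the surviving columns. Discard the supports of these further rows. On the columns that remain, every row is a combination of the $h_j$. Hence the surviving columns in $S_\infty$ are zero, and those in each $S_j$ are nonzero multiples of one another. By symmetry, each surviving block $S_j\times S_{j'}$ is either zero or has no zero entry.

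3. Discard every $S_j$, $j\le p$, with fewer than $t/4$ survivors. Every remaining nonzero off-diagonal block has at least $t^2/16$ nonzero entries, so by (4) there are $O(\Delta/t^2)$ such blocks. Discard the classes involved.

What remains of $B$ is block diagonal, with symmetric blocks of rank at most one, and is zero on $S_\infty$. It is therefore a Gram matrix under a signed form on $\mathbb R^p$. A piece in $S_j$ is represented by a multiple of the $j$th unit vector, and a piece in $S_\infty$ by zero. Delete every index that has a discarded piece. For the other indices, let $y_i$ be the sum of the vectors representing the pieces of $i$. Finally, $p\le\operatorname{rank}N+\varepsilon R$ by (1) and (3). ∎

## 4. The leading term

**Proof of Theorem 3.** Apply Proposition 8 to $M$ with $t=sm/r$, $R=r$, $K=s$ and error parameter $\varepsilon'=\varepsilon/(8s^3)$. Call the resulting constant $D_0$. Part (b) gives
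$$2t\sum_i|T_i|\le\big(s^2-\varepsilon+(1+\varepsilon')s^2\big)\frac{m^2}r,
\qquad\text{so}\qquad
\sum_i|T_i|\le\Big(s-\frac{\varepsilon}{4s}\Big)m .$$
At most $\varepsilon m/(8s^2)$ indices lie outside $I'$. Hence at least $\varepsilon m/(8s^2)$ indices of $I'$ have $|T_i|\le s-1$. There are at most $(1+D_0r)^{s-1}$ label sets of this size, so one of them is shared by $\Omega_{s,\varepsilon}(m/r^{s-1})$ indices. By (a), these indices give a principal submatrix of rank at most $D_0(s-1)$. ∎

**Proof of Theorem 2.** Suppose that, for some fixed $\gamma>0$, a sequence of families has $m\ge(s^{-2}+\gamma)kn$ members, with $k/n^{s-2}\to\infty$. Then $k$ and $m$ tend to infinity, and hence so does $n$. Thus eventually $k+1\le(s^2-\varepsilon)m/(n+1)$ for a fixed $\varepsilon>0$. By Theorem 3 and (M1),
$$m\le D2^D(n+1)^{s-1}.$$
This contradicts $m/n^{s-1}\to\infty$.

For the lower bound, let $q=\lfloor n/s\rfloor$. View $\mathbb Z_q^s$ as the edge set of a complete $s$-partite $s$-uniform hypergraph. The cosets of the diagonal partition it into $q^{s-1}$ perfect matchings. If $k=o(n^{s-1})$, we can take $\lfloor k/s\rfloor$ of them. Every chosen edge meets at most $k$ others, so $f(n,k,0)\ge\lfloor k/s\rfloor\lfloor n/s\rfloor$. ∎

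The case $s=2$ already proves the conjecture of Das, Sudakov and Vieira.

## 5. The second-order term

Suppose Theorem 1(i) fails for some $\gamma>0$. Take a sequence of counterexamples $\mathcal F$ with $k\to\infty$. Asymptotic notation refers to this sequence. Put
$$m=|\mathcal F|,\qquad r=n+1,\qquad t=(k+7)/2 .$$
Then $r\to\infty$. The intersection matrix $M$ has rank at most $r$ and at most $2t-6$ nonzero entries in each row. Our assumption says that
$$t^2r<2tm-2\gamma tr. \tag{5}$$

### 5.1. Graph models

A *model* consists of a subfamily $G\subseteq\mathcal F$, a signed form on some $\mathbb R^V$, and vectors $x_u\in\mathbb R^V$ $(u\in G)$ with Gram matrix $M[G]$, each having exactly two nonzero coordinates. We view $G$ as a multigraph on $V$, where the ends of $u$ form the support of $x_u$. By (M1), edge multiplicities are at most $4$. The *value* of the model is $|G|-t|V|/10$. The empty model is allowed.

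A component with vertex set $Q$ is *balanced* if some nonzero $y\in\mathbb R^Q$ is orthogonal to all its edge vectors. Each edge fixes a nonzero ratio between the values of $y$ at its ends. So this *null vector* is unique up to scaling and has support $Q$. Let $\beta$ be the number of balanced components. The edge vectors span a subspace of codimension $\beta$ in $\mathbb R^V$.

Say that $y\in\mathbb R^V$ *represents* $w\in\mathcal F$ if $M_{wu}=\langle y,x_u\rangle$ for all $u\in G$.

**Claim 1.** *There is a model with value within $O(r)$ of the maximum, with $|V|\le2r$ and minimum degree at least $t/10$, in which every $w\in\mathcal F$ is represented by a vector with at most $80$ nonzero coordinates.*

*Proof.* To *prune* a model, repeatedly delete vertices of degree below $t/10$, together with their edges. Each such deletion increases the value. Every component of a pruned model has more than $t/40$ vertices.

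Start with a model of maximum value, which is necessarily pruned. If it is empty, we are done. Otherwise (F) gives $r\ge|V|-2\beta\ge(1-80/t)|V|$. Thus $|V|\le2r$ and $t=O(r)$.

Suppose some $w_0$ has no representative. By (M2), every row of $M[\mathcal F,G]$ is then a combination of rows of $M[G]$ and row $w_0$. Delete the at most $2t$ edges in the support of row $w_0$, and prune. Now every $w$ has a representative, and this persists under further deletions.

As long as some $w$ has no representative with at most $80$ nonzero coordinates, perform the following round. Let $y$ represent $w$, and delete the at most $2t$ edges $u$ with $M_{wu}\ne0$. At most $80$ vertices now have degree below $t/20$. Call a new component *large* if it has a vertex of degree at least $t/20$. Large components have more than $t/80$ vertices, and every old component contains one. New components inside an old balanced component are balanced. So there are at least $\beta$ large balanced components.

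Suppose there are exactly $\beta$. Then each old balanced component contains exactly one large component, and all other large components are unbalanced. The vector $y$ is orthogonal to all remaining edges. By subtracting multiples of the old null vectors, we can therefore make it vanish on all large components. The result represents $w$ in the old model and has at most $80$ nonzero coordinates, a contradiction.

So there are at least $\beta+1$ large balanced components. End the round by pruning. Each of these components either disappears or leaves a balanced component behind. If $v$ counts the vertices deleted so far, then $\beta+80v/t$ increases by at least one in each round. At the end of each round it is at most $160r/t$. Hence there are $O(r/t)$ rounds, and each lowers the value by at most $2t$. ∎

Fix this model, and note that $\beta\le80r/t$. Put $W=\mathcal F\setminus G$. For each $w\in W$, fix a representative $x_w$ with at most $80$ nonzero coordinates.

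### 5.2. First estimates

Let $d_a$ be the degree of $a\in V$, and let $c_a$ be the number of $w\in W$ with $x_w(a)\ne0$. For an edge $u$ with ends $a,b$, let $\mu(u)$ be the number of edges with these ends, including $u$. Let $\theta(u)$ be the number of those edges that are orthogonal to $u$. Their vectors lie on a line, so (M1) gives $\theta(u)\le2$. Thus every term in
$$\Psi=\sum_{u\in G}\big(6-\mu(u)-\theta(u)\big)$$
is nonnegative.

Row $u$ of $M[G]$ has exactly $d_a+d_b-\mu(u)-\theta(u)$ nonzero entries. In particular, $d_a\le2t$. Next, only $O(1)$ edges have both ends in $\operatorname{supp}x_w$, and every edge $u$ with exactly one end there has $M_{wu}\neq0$. Hence
$$\#\{u\in G:M_{wu}\ne0\}\ge\sum_{a\in\operatorname{supp}x_w}d_a-O(1). \tag{6}$$
Counting entries in the rows of the edges at $a$ similarly gives $c_a(d_a-O(1))\le2td_a$, so $c_a\le3t$. Counting entries in all rows indexed by $G$ gives
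$$2t|G|\ge\sum_{a\in V}d_a(d_a+c_a)+\Psi-O(|W|). \tag{7}$$

Define $M'_{ww'}=M_{ww'}-\langle x_w,x_{w'}\rangle$ for $w,w'\in W$. Give $\mathbb R^V\oplus\mathbb R^W$ the orthogonal sum of the signed form and $M'$. Writing $e_w$ for the unit vectors of $\mathbb R^W$, set
$$\hat x_u=x_u\quad(u\in G),\qquad \hat x_w=x_w+e_w\quad(w\in W).$$
These vectors have Gram matrix $M$ and span a subspace of codimension $\beta$. By (F),
$$|V|+\operatorname{rank}M'\le r+2\beta. \tag{8}$$
Since $\sum_ad_a=2|G|$, inequalities (5), (7) and (8) yield
$$\sum_{a\in V}(d_a-t)^2+t^2\operatorname{rank}M'\le(2+o(1))\,t|W|+O(tr). \tag{9}$$

### 5.3. The residual matrix

Put $\nu=|W|+r$. We will apply Proposition 8 so that its errors are small compared with $\nu$, rather than merely with $m$.

Let $0<\eta<1$, to be chosen below, and put $R=\nu/(\eta^2t)$. Call a vertex $a$ *regular* if $|d_a-t|\le\eta t$ and $c_a\le\eta t$. Let $V_0$ be the set of regular vertices, and let $V_1=V\setminus V_0$. By (9) and $\sum_ac_a\le80|W|$, both $|V_1|$ and $\operatorname{rank}M'$ are $O(R)$, with absolute constants.

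Let $H$ be the set of *half-edges* $(u,a)$, where $a\in V_1$ is an end of $u\in G$. Put $I=W\sqcup H$, and define
$$q_w=x_w|_{V_1}+e_w,\qquad q_{(u,a)}=x_u|_{\{a\}}.$$
Let $N$ be the Gram matrix of $(q_i)_{i\in I}$. Put $I(w)=\{w\}$ for $w\in W$, and let $I(u)$ be the set of half-edges of $u\in G$. For every $F\in\mathcal F$,
$$\hat x_F=x_F|_{V_0}+\sum_{i\in I(F)}q_i, \tag{10}$$
and every $q_i$ is orthogonal to $\mathbb R^{V_0}$.

Define numbers $s_i$ and $\pi_i$ by
$$s_w=2-|V_0\cap\operatorname{supp}x_w|,\qquad \pi_w=ts_w\qquad(w\in W),$$
$$s_h=1,\qquad \pi_h=2t-\deg_N(h)\qquad(h\in H).$$
A half-edge $h$ at $a$ has $\deg_N(h)=d_a+c_a\le5t$. For $w\in W$, (6) and (10) give
$$\deg_N(w)\le2t-\sum_{a\in V_0\cap\operatorname{supp}x_w}(d_a-c_a)+O(1)\le ts_w+O(\eta t+1). \tag{11}$$
Also $|I|=O(tR)$ and $\operatorname{rank}N\le|V_1|+\operatorname{rank}M'=O(R)$.

So Proposition 8 applies to $N$ with an absolute constant $K$ and with $\varepsilon=\eta^3$. We let $\eta\to0$ so slowly that $D=D(K,\eta^3)$ satisfies
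$$D2^D/\eta^2=o(t).$$
Let $I',T_i,Z,\rho,\Delta$ be as in the proposition. Its error terms are $\varepsilon tR=o(\nu)$ and $\varepsilon t^2R=o(t\nu)$.

By (11), $s_w\in\{0,1,2\}$. Moreover, $|\pi_i|=O(t)$ for all $i$, and
$$\deg_N(w)+\pi_w\le2ts_w+o(t)\quad(w\in W),\qquad \deg_N(h)+\pi_h=2ts_h\quad(h\in H). \tag{12}$$

For regular $a$ we have $d_a(d_a+c_a)\ge2td_a-t^2+(1-\eta)tc_a$. Furthermore,
$$\sum_{a\in V_0}d_a=2|G|-|H|,\qquad \sum_{a\in V_0}c_a=\sum_{w\in W}(2-s_w),\qquad \sum_{a\in V_1}d_a(d_a+c_a)=\sum_{h\in H}\deg_N(h).$$
Substituting these into (7) gives
$$t^2|V_0|+\sum_{i\in I}\pi_i\ge2tm+\Psi-o(t\nu). \tag{13}$$

Call $i\in I'$ *deficient* if $|T_i|<s_i$. There are three cases.

- No half-edge is deficient, by Proposition 8(a) and $N_{hh}\ne0$.
- On the indices with $s_w=2$, the matrices $N$ and $M$ agree. By Proposition 8(a) and (M1), at most $1+DR\,2^D=o(\nu)$ of these indices are deficient.
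- The remaining deficient indices form the set $\Sigma=\{w\in W\cap Z:s_w=1\}$.

Call $w\in\Sigma$ a *loop at $a$*, where $a$ is the unique regular vertex in $\operatorname{supp}x_w$. By Proposition 8(a), $N[\Sigma]=0$. So $M[\Sigma]$ is the Gram matrix of the vectors $x_w|_{V_0}$. By (M1), the number $\sigma_a$ of loops at any vertex $a$ is at most $2$. Hence $|\Sigma|\le4r$.

### 5.4. Few sets lie outside the model

**Claim 2.** *The ratio $\nu/r$ is bounded.*

*Proof.* Otherwise pass to a subsequence on which $r=o(\nu)$. Then $|W|=(1-o(1))\nu$, and only $o(\nu)$ indices are deficient. By (8), (5) and (13),
$$t^2\operatorname{rank}N\le t^2(r+2\beta-|V_0|)\le\sum_{i\in I}\pi_i+o(t\nu).$$
With (12), this gives
$$0\le\Delta\le2t\sum_{i\in I'}(s_i-|T_i|)+o(t\nu).$$
Hence $\Delta=o(t\nu)$, and $|T_i|=s_i$ for all but $o(\nu)$ indices.

Apply Proposition 8(c), whose constant $C$ does not depend on $\eta$. After deleting $o(\nu)$ indices, $N$ is the Gram matrix of vectors $y_i$ with $|\operatorname{supp}y_i|\le s_i$, under a signed form on at most $\operatorname{rank}N+o(\nu/t)$ new coordinates.

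Replace $q_i$ by $y_i$ in (10). For all but $o(\nu)$ members of $\mathcal F$, we obtain vectors with at most two nonzero coordinates and with inner products given by $M$. By (9), the total number of coordinates is at most
$$|V|+\operatorname{rank}M'+o(\nu/t)\le|V|+(2+o(1))\nu/t .$$
This is $o(\nu)$. So by (M1), only $o(\nu)$ of the vectors have fewer than two nonzero coordinates. Discard those.

The result is a model whose value exceeds that of our fixed model by at least
$$|W|-\nu/5-o(\nu)=(4/5-o(1))\nu .$$
This contradicts Claim 1, since $r=o(\nu)$. ∎

From now on, error terms $o(t\nu)$ are $o(tr)$. Proposition 8(b), (12) and the description of the deficient indices give
$$t^2\rho\ge\sum_{i\in I'\setminus Z}\pi_i-o(tr)\ge\sum_{i\in I}\pi_i-t|\Sigma|-o(tr).$$
Combining this with (13), we obtain
$$t^2(|V_0|+\rho)\ge2tm+\Psi-t|\Sigma|-o(tr). \tag{14}$$

### 5.5. The rank of $M$

Let $\beta_0$ be the number of balanced components that have no loop at any vertex.

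**Claim 3.** $r\ge|V_0|+\rho-\beta-\beta_0-o(r/t)$.

*Proof.* Put $W'=W\cap I'$. Let $U_1$ be the quotient of $\mathbb R^{V_1}\oplus\mathbb R^{W'}$ by the radical of its form, and let $U=\mathbb R^{V_0}\oplus U_1$. The form on $U$ is nondegenerate, and
$$\dim U\ge|V_0|+\operatorname{rank}N[I'].$$

At most $10|I\setminus I'|/t=o(r/t)$ vertices of $V_1$ have no half-edge in $I'$. So the vectors $q_i$, $i\in I'$, span a subspace of codimension $o(r/t)$ in $U_1$. Let $Y\subseteq U_1$ be the span of the $q_w$ with $w\in\Sigma$. Since $U_1$ is nondegenerate and $\Sigma\subseteq Z$,
$$\dim Y\le\operatorname{rank}N[I',Z]+o(r/t).$$

Let $X\subseteq U$ be the span of the $\hat x_F$ with $F\in G\cup W'$. Adding to $X$ any one unit vector from each balanced component generates $U$. Thus $\operatorname{codim}X\le\beta$. By (10), $X+Y$ contains the unit vector of every vertex with a loop. Thus also $\operatorname{codim}X\le\beta_0+\dim Y$. By (F),
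$$r\ge\dim U-2\operatorname{codim}X\ge\dim U-\beta-\beta_0-\dim Y .$$
The claim follows from the definition of $\rho$. ∎

### 5.6. The final count

**Claim 4.** $\Psi\ge t|\Sigma|+(\beta+\beta_0)t^2-o(tr)$.

*Proof.* We first bound the number $e(Q)$ of edges in a balanced component $Q$ from below. All its edge vectors are orthogonal to its null vector, which has full support. So the edge vectors within any two vertices lie on a line, and those within any three vertices lie in a plane. By (M1), two vertices span at most two edges, and three vertices span at most four.

A multigraph on $v$ vertices with these properties has at most $v^2/2$ edges (compare Bondy and Tuza [1]). This is clear if it is simple. Otherwise, delete the two ends of a double edge, which removes at most $2v-2$ edges, and use induction.

Hence the average degree $\bar d$ of $Q$ satisfies $\bar d\le|Q|$, so $2e(Q)\ge\bar d^{\,2}$. Since $|Q|\ge t/40$,
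$$t^2-2e(Q)\le2t\,|t-\bar d|\le80\sum_{a\in Q}|d_a-t|. \tag{15}$$
By (9), Claim 2 and the Cauchy–Schwarz inequality, the right-hand sides sum to $O(r\sqrt t)=o(tr)$.

Call an edge $u$ *good* if both its ends are regular and $M_{uu}\neq0$. At most $|H|=O(r/\eta^2)=o(tr)$ edges have an irregular end. By (M1), any two indices with zero diagonal entries have a nonzero entry between them, so there are at most $2t=o(tr)$ such indices. Thus all but $o(tr)$ edges are good.

Let $u$ be a good edge with ends $a,b$. Consider the edges with these ends, together with the loops at $a$ and $b$. By (10) and $N[\Sigma]=0$, their principal submatrix of $M$ is a Gram matrix of vectors in $\mathbb R^{\{a,b\}}$. So (M1) gives
$$\mu(u)+\sigma_a+\sigma_b\le4 .$$
We always have $\theta(u)\le2$. In a balanced component, parallel edges have proportional vectors, so $\theta(u)=0$ and $\mu(u)\le2$. Therefore
$$6-\mu(u)-\theta(u)\ \ge\ \sigma_a+\sigma_b+
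\begin{cases}
0&\text{in an unbalanced component,}\\
2&\text{in a balanced component with a loop,}\\
4&\text{in a balanced component with no loop.}
\end{cases}$$

Sum this over all edges. Those that are not good cause a total error of $o(tr)$. The terms $\sigma_a+\sigma_b$ contribute
$$\sum_a\sigma_ad_a\ge(1-\eta)t|\Sigma|=t|\Sigma|-o(tr).$$
By (15), the remaining terms contribute at least $(\beta-\beta_0)t^2+2\beta_0t^2-o(tr)$. ∎

**Proof of Theorem 1(i).** Inequality (14) and Claims 3 and 4 give
$$t^2r\ge2tm+\Psi-t|\Sigma|-(\beta+\beta_0)t^2-o(tr)\ge2tm-o(tr).$$
This contradicts (5). ∎

**Proof of Corollary 4.** Use Theorem 1(i) for large $k$, and Vu's bound $f(n,k)\le(k+1)n+1$ for the remaining $k$. This gives an absolute constant $C_0$ with $f(n,k)\le(k/4+C_0)(n+1)$ for all $n$ and $k$. So among any $j$ distinct sets, some set lies in at least $4j/(n+1)-4C_0$ bad pairs. Remove such a set for $j=m,m-1,\dots,1$ in turn. This counts at least $2m^2/(n+1)-4C_0m$ distinct bad pairs. ∎

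## 6. What remains open

The proof gives no useful bound on $k_0$. It does not settle small cases such as $k=3$, and it does not show that $f(n,k)/n$ converges for each fixed $k$. Since $(k+7)/4$ also matches Vu's coefficient $2$ at $k=1$, it is natural to ask whether $f(n,k)\le\frac{k+7}4n$ for all $n,k\ge1$. Theorem 2 leaves open the constants in the transition ranges $k=\Theta(n^{s-1})$.
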